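\documentclass[aps,prl,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\sg}{\boldsymbol\sigma}
\newcommand{\E}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}

\begin{document}

\title{Ordering and scaling of anti-ferromagnetic correlations with lattice geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove how nearest-neighbour spin correlations in a Mott insulator depend on lattice geometry at fixed entropy.
For the Heisenberg anti-ferromagnet, the link-averaged correlator decreases strictly along the sequence dimer, chain, ladder, honeycomb, square, coupled honeycomb planes, cubic, at every entropy below $\ln2$ per site.
For an arbitrary bipartite lattice of coordination number $Z$ we bound its excess over the mean-field value from both sides, uniformly in entropy and system size.
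Both bounds are of optimal order.
They show that a larger coordination number $Z'$ guarantees weaker correlations once $Z'$ is of order $Z\ln Z$, and not before.
The ordering extends to the Hubbard model at sufficiently strong repulsion and fails without interactions.
\end{abstract}

\maketitle

Fermions in optical lattices allow magnetic correlations to be compared between geometries within a single apparatus.
Greif \emph{et al.} did so for seven lattices and found that the correlator generally falls as the number $Z$ of strong links per site grows \cite{greif}.
They worked at one entropy, explained the trend qualitatively, and left open why two lattices with $Z=3$ gave different values.
Later experiments have reached much colder anti-ferromagnets \cite{cold}, and simulations have compared selected lattices at fixed entropy \cite{gorelik,numerics}.
On the rigorous side, N\'eel order was recently established for the square-lattice Heisenberg model \cite{chadha} and for the strongly repulsive Hubbard model \cite{mishra}.
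These theorems do not compare geometries.
Known bounds in terms of $Z$ include Anderson's bound for ground states \cite{anderson}, which limits the entanglement per link \cite{dowling}, and a mean-field error $O(Z^{-1/3})$ for general two-body interactions \cite{bh}.
We know of no proof that these seven lattices are ordered, nor of a sharp law in $Z$ at all entropies.

This Letter supplies both for the Mott regime.
We first treat the Heisenberg limit and then bound the corrections from charge fluctuations, weak links and confinement.
Complete proofs are given in the Supplemental Material.

By a lattice we mean a finite simple bipartite graph $G$ with $N$ sites and $Z$ links per site.
For a state $\rho$ of spins $1/2$ with Pauli vectors $\sg_i$, define
\begin{equation}
q(\rho)=-\frac{2}{NZ}\sum_{\langle ij\rangle}\langle\sg_i\cdot\sg_j\rangle .
\end{equation}
In a rotation-invariant state, the transverse correlator of Ref.~\cite{greif}, averaged over links, is $C=q/6$.
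A Gibbs state has the lowest energy compatible with its entropy $S$.
The equilibrium correlator of the Heisenberg anti-ferromagnet at entropy $s$ per site is therefore
\begin{equation}
q_G(s)=\max\{q(\rho):S(\rho)\ge Ns\},
\label{var}
\end{equation}
with $k_B=1$.
This function is concave and non-increasing, and it vanishes at $s=\ln2$.
Named lattices are understood as limits of even tori.

Our first result concerns the geometries of Ref.~\cite{greif}, with the weak links switched off.

\emph{Theorem 1.} For every $0\le s<\ln2$,
\begin{align}
q_{\rm dimer}&>q_{\rm chain}>q_{\rm ladder}>q_{\rm honeycomb}\nonumber\\
&>q_{\rm square}>q_{\rm coupled\ honeycomb}>q_{\rm cubic}.
\label{order}
\end{align}
More generally, let $L_d$ be the bilayer of $\ZZ^d$ and let $Y_d$ be the product of the honeycomb lattice with $\ZZ^{d-1}$. For all $d\ge1$,
\begin{equation}
q_{\ZZ^d}>q_{L_d}\ge q_{Y_d}>q_{\ZZ^{d+1}}.
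\label{orderd}
\end{equation}

Two mechanisms are at work.
When $Z$ grows by one, the new Hamiltonian is an average of copies of the old one.
The weak inequality then follows from elementary convexity, and the task is to show that no state is optimal for all copies at once.
At equal $Z$, the ladder is a honeycomb lattice rolled up to circumference two.
Reflection positivity \cite{dls} shows that unrolling it cannot strengthen the correlations, and a perturbed version of this argument shows that it weakens them.
Related inequalities between ground-state energies appear in Ref.~\cite{wojt}.

We next ask how much of this trend holds for arbitrary lattices. Put
\begin{equation}
\varphi(m)=\tfrac{1+m}{2}\ln(1+m)+\tfrac{1-m}{2}\ln(1-m),
\end{equation}
and define $m\in[0,1]$ by $\varphi(m)=\ln2-s$.
Independent spins with staggered polarization $m$ have entropy $s$ and give the mean-field value $q=m^2$.

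\emph{Theorem 2.} For every lattice and every $0\le s\le\ln2$, with $y=m\sqrt Z$,
\begin{equation}
\frac{y}{1+y}\le Z\,[q_G(s)-m^2]\le13\ln(1+y).
\label{law}
\end{equation}
For all lattices of Theorem 1, in every dimension, the middle expression is at most $43y/(1+y)$.
For the complete bipartite cluster $\mathcal K_Z$ of $Z+Z$ spins and fixed $0<s<\ln2$, it is at least $[m/(2\,{\rm artanh}\,m)-o(1)]\ln Z$ as $Z\to\infty$.

Neither side of Eq.~(\ref{law}) can therefore be improved in order.
For $\ln2-s\lesssim1/Z$ the correlator is of order $\sqrt{(\ln2-s)/Z}$ on every lattice.
At lower entropy its excess over $m^2$ lies between $1/Z$ and $(\ln Z)/Z$, up to constants.
The logarithm has a simple origin: each small cluster can store entropy in the direction of its own N\'eel vector without losing correlations.

The upper bound adapts the classical entropy method of Kahn, Galvin and Tetali \cite{kahn} to non-commuting spins.
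Strong subadditivity was used to bound quantum free energies in Ref.~\cite{poulin}.
The lower bound applies the commuting circuit of Refs.~\cite{agms,king} to a mixed state.
Together, the bounds determine when coordination alone decides the comparison.

\emph{Corollary.} If $Z'\ge Z\max(700,15\ln Z)$, every lattice of coordination $Z'$ has a strictly smaller correlator than every lattice of coordination $Z$, for all $0\le s<\ln2$.
Conversely, for each $0<s<\ln2$ there is $a>0$ such that, for large $Z=2d$, the cluster $\mathcal K_{Z'}$ has a strictly larger correlator than $\ZZ^d$ whenever $Z\le Z'\le aZ\ln Z$.

The constants are not optimized.
Monotonicity in $Z$ already fails at small coordination: the ground state of $\mathcal K_5$ has $q=7/5$, whereas the Monte Carlo value for the square lattice is $1.339$ \cite{sandvik}.

To return to fermions, consider
\begin{align}
H={}&-\sum_{\langle ij\rangle,\sigma}t_{ij}(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.})\nonumber\\
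&+\sum_i\Big[\frac U2(n_i-1)^2+V_i(n_i-1)\Big],
\end{align}
on the full Fock space or with $N$ particles.
The links of $G$ have $t_{ij}=t$.
Further links may have real amplitudes $|t_{ij}|\le\kappa t$ with $\kappa\le1$, and each site has at most $\Delta$ links in total.
We assume $|V_i|\le U/4$, and $|V_i-V_j|\le t$ on links, as inside a Mott plateau.

\emph{Theorem 3.} There is a constant $K$, depending only on $\Delta$, such that for $U/t\ge K$ and $0\le s\le\ln2$ the equilibrium correlator $C$ at entropy $Ns$, averaged over the links of $G$, obeys
\begin{equation}
|6C-q_G(s)|\le K\Big[\frac tU\sqrt{\ln(U/t)}+\kappa^2\Big].
\label{hub}
\end{equation}

The differences in Eq.~(\ref{order}) are continuous and positive on any interval $0\le s\le s_1<\ln2$.
The ordering thus holds there for large Hubbard systems once $t/U$ and $\kappa$ are small enough.
The tunneling may differ between lattices, so this includes a comparison at constant bandwidth.

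Strong repulsion is essential.
At $U=0$ and half filling, Wick's theorem gives $|\langle c^\dagger_{i\sigma}c_{j\sigma}\rangle|^2$ for the correlator on a link.
In the ladder ground state the two bands have fillings $2/3$ and $1/3$.
This yields $1/36$ on rungs and $3/(4\pi^2)$ on legs, with link average $0.060$.
On the honeycomb lattice the value is $(w_3/6)^2=0.069$, where $w_3=1.5746$ is the mean length of a planar random walk of three unit steps \cite{borwein}.
The two lattices with $Z=3$ therefore exchange their order between weak and strong coupling.

Equation~(\ref{var}) also fixes how correlations are redistributed in a crossover between geometries.
Let two equally numerous classes of links have exchange ratio $r\ge1$ and correlators $q_{\rm s}$, $q_{\rm w}$.
Raise $r$ to $r'$ at constant entropy, and denote the changes by $\Delta q_{\rm s}$, $\Delta q_{\rm w}$.
Optimality of the two states gives
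\begin{equation}
r\Delta q_{\rm s}+\Delta q_{\rm w}\le0\le r'\Delta q_{\rm s}+\Delta q_{\rm w}.
\end{equation}
Hence $q_{\rm s}$ cannot fall, while neither $q_{\rm w}$ nor $q_{\rm s}+q_{\rm w}$ can rise.
The growth of the sum observed upon dimerization \cite{greif} must come from effects outside this spin model, such as charge fluctuations or entropy flow in the trap.
Moreover, Eq.~(\ref{var}) is a maximum over all spin states.
No unitary ramp of the couplings, at any speed, can exceed $q_G(s)$ on the final lattice.

To summarize, the dependence of Mott-regime correlations on geometry obeys a strict ordering for the standard lattices and a sharp two-sided law for all others.
The results have definite limits.
Our thresholds on $t/U$ and $\kappa$ are not explicit, and we do not cover the parameters of Ref.~\cite{greif}, where $U/t\le4$ and $\kappa=1/5$.
For the ladder and the coupled honeycomb planes, which have inequivalent links, the ordering concerns the average over links.
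A test of Eq.~(\ref{order}) thus calls for measuring all strong links inside a Mott plateau.

\section{Supplemental material}

\subsection{Preliminaries}

Throughout, $K$ denotes a constant independent of system size, whose value may change.
With $H_G=(2/Z)\sum_{\langle ij\rangle}\sg_i\cdot\sg_j$, set
\begin{equation*}
P_G(T)=\max_\rho\Big[q(\rho)+\frac{TS(\rho)}N\Big]=\frac TN\ln{\rm Tr}\,e^{-H_G/T},
\end{equation*}
where $T=0$ means the limit at fixed size.
Concavity gives
\begin{equation}
q_G(s)=\min_{T\ge0}[P_G(T)-Ts],\qquad s<\ln2.
\label{dual}
\end{equation}
Cutting a periodic lattice into boxes changes $P_G$ by a surface term, uniformly in $T$.
Thus $P_G$ and $q_G$ have uniform thermodynamic limits, and Eq.~(\ref{dual}) persists.
The limit of $q_G(s)$ is the maximum of $q$ over periodic states of the infinite lattice with mean entropy at least $s$.
It is attained by a state of period two, namely a limit of optimal torus states (see Sec.~6.2 of Ref.~\cite{br}).

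The series $\varphi(m)=\sum_{k\ge1}m^{2k}/[2k(2k-1)]$ shows that $m^2/2\le\varphi(m)\le m^2\ln2$.
Define $F$ by $F(\varphi(m))=m^2$, and $F=1$ beyond $\ln2$.
Then $F$ is concave and non-decreasing, with slope at most $2$.
We write $\delta=\ln2-s$, so that $F(\delta)=m^2$.

\subsection{Theorem 2: Upper bound}

Let $S(\rho)\ge Ns$.
We prove the bound with $|q(\rho)|$ in place of $q_G(s)$, since the ferromagnetic sign is needed later.
For the sublattices $A$ and $B$, put
\begin{equation*}
\delta_A=\ln2-\frac{2S(A)}N,\qquad\delta_B=\ln2-\frac{2S(B|A)}N .
\end{equation*}
Both are non-negative, and $\delta_A+\delta_B\le2\delta$.
Let $\partial b$ be the set of neighbours of $b\in B$.
Strong subadditivity gives
\begin{equation}
S(B|A)\le\sum_bS(b|\partial b),\quad ZS(A)\le\sum_bS(\partial b).
\label{ssa}
\end{equation}
For the second inequality, order $A$ and expand each $S(\partial b)$ by the chain rule.
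Conditioning each term on all earlier sites of $A$ can only lower it, and each site occurs exactly $Z$ times.

\emph{Measurement on a star.}
Let $j$ be the total spin of $\partial b$, and put $n=2j+1$.
At given $n$, the operator $-\sg_b\cdot\sum_{a\in\partial b}\sg_a$ has eigenvalues $1\pm n$, on multiplets of dimension $n\mp1$.
Measure $n$ and this sign.
Let $p_b$ be the law of $n$, and $v$ the mean sign given $b$ and $n$.
Write $\E$ for the average over uniform $b$ and over $p_b$.
With $v_0=-1/n$,
\begin{equation}
Zq=\E[1+nv]=\E[n(v-v_0)].
\label{qv}
\end{equation}

If spin $b$ is replaced by a maximally mixed spin, $p_b$ is unchanged and the mean sign becomes $v_0$.
If $\partial b$ is maximally mixed, counting multiplets gives the law
\begin{equation*}
p_0(n)=\frac{n^2}{M}\,{\rm Prob}(|R|=n),\qquad M=Z+1,
\end{equation*}
where $R$ is a sum of $M$ independent fair signs.
Now $\ln2-S(b|\partial b)$ and $Z\ln2-S(\partial b)$ are the relative entropies with respect to these two reference states.
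Measurement cannot increase relative entropy, so Eq.~(\ref{ssa}) yields
\begin{equation}
\E D(v\|v_0)\le\delta_B,\qquad\frac2N\sum_bD(p_b\|p_0)\le Z\delta_A.
\label{budget}
\end{equation}
Here $D(v\|v_0)=\int_{v_0}^v(v-z)(1-z^2)^{-1}dz$ is the relative entropy of two signs with means $v$ and $v_0$.

\emph{The central spin.}
Put $w=\max(v,0)$ if $q\ge0$, and $w=\max(v_0-v,0)$ otherwise.
Then $0\le w\le1$ and $Z|q|\le1+\E[nw]$.
Since $v_0<0$, the integral formula gives $D(v\|v_0)\ge\varphi(w)$.
Concavity of $F$ then gives $\E w^2\le F(\delta_B)$.
With $u=n/M\le1$ we obtain
\begin{equation}
|q|\le\E[uw]+\frac2Z\le\frac{\E u^2+F(\delta_B)}2+\frac2Z.
\label{star}
\end{equation}

\emph{The neighbours.}
Let $X=M\varphi(u)$ and $\bar X=\E X$, so that $n^2/M\le2X$.
Chernoff's bound states that $M\varphi(|R|/M)$ exceeds $x$ with probability at most $2e^{-x}$.
For $0<\lambda<1$ it follows that
\begin{equation*}
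\sum_np_0(n)e^{\lambda X}\le4\int_0^\infty(1+\lambda x)e^{(\lambda-1)x}dx=\frac4{(1-\lambda)^2}.
\end{equation*}
The Gibbs inequality and Eq.~(\ref{budget}) give $\lambda\bar X\le Z\delta_A+\ln[4/(1-\lambda)^2]$.
The choices $\lambda=1/2$ and $\lambda=\bar X/(1+\bar X)$ yield
\begin{align}
\bar X&\le2Z\delta_A+5.55,\label{X1}\\
\bar X&\le Z\delta_A+2.39+2\ln(1+\bar X).\label{X2}
\end{align}

Insert $\E u^2\le F(\bar X/M)$ into Eq.~(\ref{star}).
Use Eq.~(\ref{X2}), the slope bound on $F$, and $F(\delta_A)+F(\delta_B)\le2F(\delta)$.
Bounding the logarithm by Eq.~(\ref{X1}) and $Z\delta\le y^2\ln2$, we find
\begin{equation*}
Z(|q|-m^2)\le4.39+2\ln(6.55+2.78y^2).
\end{equation*}
At $y=1$ the right side is below $8.9<13\ln2$.
For $y\ge1$ its derivative is below $4/y<13/(1+y)$.
This proves the bound for $y\ge1$.

For $y\le1$, apply the Cauchy--Schwarz inequality to Eq.~(\ref{qv}).
We have $\E n^2\le4Z\bar X$ and $(v-v_0)^2\le2D(v\|v_0)$.
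Equation~(\ref{X1}) then gives
\begin{equation*}
Z^2q^2\le8Z\bar X\delta_B\le16(Z\delta)^2+88.8Z\delta\le70y^2.
\end{equation*}
Hence $Z|q|\le8.4y\le13\ln(1+y)$.

\subsection{Theorem 2: Lower bound}

Start from the product state with $\langle\sg\rangle=(0,0,m)$ on $A$ and $(0,0,-m)$ on $B$.
Apply the unitary
\begin{equation*}
\exp\Big(-\frac{i\theta}2\sum_{\langle ab\rangle}\sigma^x_a\sigma^y_b\Big),\qquad a\in A,\ b\in B,
\end{equation*}
which leaves the entropy at $Ns$.
All terms in the exponent commute.
Spin $a$ rotates about $x$ by the angle $\theta\sum_{b\in\partial a}\sigma_b^y$, and spin $b$ about $y$ by $\theta\sum_{a\in\partial b}\sigma^x_a$.
The variables in these sums are independent fair signs in the initial state.
On every link, therefore,
\begin{align*}
\langle\sigma^x_a\sigma^x_b\rangle&=\langle\sigma^y_a\sigma^y_b\rangle=-m\sin\theta\cos^{Z-1}\theta,\\
\langle\sigma^z_a\sigma^z_b\rangle&=-m^2\cos^{2Z-2}\theta.
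\end{align*}
The second line uses that the gate on $ab$ commutes with $\sigma^z_a\sigma^z_b$, and that $a$ and $b$ have no common neighbour.

Choose $\sin\theta=\sin\psi/\sqrt Z$ with $\tan\psi=1/(1+y)$.
Then $\cos^{2Z-2}\theta\ge1-Z\sin^2\theta=\cos^2\psi$, and
\begin{align*}
Z(q-m^2)&\ge2y\sin\psi\cos\psi-y^2\sin^2\psi\\
&=\frac{y^2+2y}{y^2+2y+2}\ge\frac y{1+y}.
\end{align*}
This completes Eq.~(\ref{law}).

\subsection{Theorem 1: Removing links}

Let $G$ be the chain, $L_d$ or $\ZZ^{d+1}$.
Let $G^-$ be the dimer, $\ZZ^d$ or $Y_d$, respectively.
We show that $q_G(s)<q_{G^-}(s)$.

For each axis $\alpha$, assign a parity $\pi_\alpha$ to the sites.
On the chain it is that of $x$.
On $L_d$ it is that of $x_\alpha$ plus the layer index.
On $\ZZ^{d+1}$ it is that of $x_\alpha+x_{\alpha+1}$, with cyclic indices.
The links $(x,x+e_\alpha)$ split into two perfect matchings according to $\pi_\alpha(x)$.
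On $L_d$ the rungs form one more, so there are $Z$ matchings in each case.

Deleting any one matching $\M$ leaves disjoint copies of $G^-$.
The chain breaks into dimers.
On $\ZZ^{d+1}$ one family of square planes turns into brick walls, which are honeycomb lattices.
On $L_d$ either the layers separate, or the ladders along one axis turn into meandering chains.

Let $\omega$ be an optimal state of period two on $G$.
Its correlator is the mean of its $Z$ correlators on the graphs $G\setminus\M$, each of which is at most $q_{G^-}(s)$.
Hence $q_G(s)\le q_{G^-}(s)$.

Suppose that equality holds. Then $\omega$ is optimal on every $G\setminus\M$.
It follows that $\omega([H_{G\setminus\M},O])=0$ for every local Hermitian $O$.
Otherwise, applying $e^{i\epsilon O}$ on a sparse periodic array would raise the correlator at first order in $\epsilon$, at unchanged entropy.
The operator $H_\M=\sum_{\langle ij\rangle\in\M}\sg_i\cdot\sg_j$ is a linear combination of the Hamiltonians $H_{G\setminus\M'}$.
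So $\omega$ is invariant under the evolution generated by each $H_\M$.
At time $\pi/4$ this evolution swaps the two spins of every link in $\M$.

Performing the swaps of the two matchings along $\alpha$ in succession moves $\pi_\alpha$-even sites by $2e_\alpha$ and odd sites by $-2e_\alpha$.
Fix $\M$, and choose $\alpha$ such that its links $(x,x')$ join even sites $x$ to odd sites $x'$.
Invariance and periodicity imply
\begin{equation*}
\omega(\sg_x\cdot\sg_{x'})=\omega(\sg_x\cdot\sg_{x'-4ke_\alpha}),\qquad k=1,2,\dots
\end{equation*}
The pairs with $1\le k\le n$ form a bipartite graph of coordination $n$.
Apply the upper bound in Eq.~(\ref{law}) to this graph, using the restriction of $\omega$ to large boxes closed periodically.
The correlator on $\M$ is then at most $m^2+13\ln(1+\sqrt n)/n$ for every $n$.
Letting $n\to\infty$ and averaging over $\M$ gives $q_G(s)\le m^2$.
This contradicts the lower bound in Eq.~(\ref{law}), because $m>0$.

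\subsection{Theorem 1: Ladder and honeycomb lattice}

We use the reflection inequality of Ref.~\cite{dls} in the following form.
Split a system into two parts, with arbitrary Heisenberg couplings inside each and anti-ferromagnetic links between them.
Its partition function obeys $\mathcal Z^2\le\mathcal Z_1\mathcal Z_2$.
Here $\mathcal Z_i$ describes part $i$ together with a copy of itself, each cut link now joining its endpoint to the copy of that endpoint.
Indeed, rotating one part by $\pi$ about $y$ turns each cut link into minus a sum of products of the real matrices $\sigma^x$, $i\sigma^y$, $\sigma^z$.
The claim is the Cauchy--Schwarz inequality for the Dyson expansion in these links.

View $Y_d$ as a stack of rows, each a copy of $\ZZ^d$, with $(x,r)$ joined to $(x,r+1)$ when $x_1+r$ is even.
Take the even rows as one part and the odd rows as the other.
Every site has exactly one link leaving its row, so both doubled systems consist of disjoint copies of $L_d$.
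Hence $P_{Y_d}\le P_{L_d}$, and Eq.~(\ref{dual}) gives $q_{Y_d}\le q_{L_d}$.

It remains to prove strictness for $d=1$.
Fix $T\ge0$, take $4n$ rows of length $\ell$, and add
\begin{equation*}
-\epsilon\sum_{x,k}\sg_{x,4k}\cdot\sg_{x,4k+2},\qquad0<\epsilon<1,
\end{equation*}
to the Hamiltonian.
The doubled odd rows are still $2n$ ladders.
The doubled even rows are now $n$ pairs of ladders, each pair joined site by site through $\epsilon$ links.
Let $\gamma$ be the mean of $\langle\sg_{x,4k}\cdot\sg_{x,4k+2}\rangle$ on the unperturbed honeycomb lattice.
Let $g(\epsilon)$ be the mean of $\langle\sg\cdot\sg\rangle$ on the $\epsilon$ links of a coupled pair.
Convexity of $T\ln\mathcal Z$ in $\epsilon$, applied on both sides of the reflection inequality, gives
\begin{equation}
P_{\rm ladder}(T)-P_{\rm honeycomb}(T)\ge\frac\epsilon4[\gamma-g(\epsilon)].
\label{gap}
\end{equation}

\emph{Lower bound on $\gamma$.}
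In the loop representation \cite{an}, bars are placed on links by a Poisson process of rate $4/3$ on a time circle of length $1/T$.
A loop crosses each bar it meets and reverses its direction.
Configurations are weighted by $2^{\#\rm loops}$.
For sites on the same sublattice, $\langle\sg_i\cdot\sg_j\rangle$ is three times the probability that they share a loop at time zero.

The sites $(x,4k)$ and $(x,4k+2)$ are joined by a path of four links.
Consider all links touching this path, during the times $|\tau|<\min(1,1/2T)$.
Require exactly four bars there: one at a positive time on each of the first and third links of the path, and one at a negative time on each of the second and fourth.
This event connects the endpoints.
Each bar changes the number of loops by at most one, so the conditional probability of the event is bounded below, whatever the configuration elsewhere.
Thus $\gamma\ge\gamma_0>0$, uniformly in the size and also as $T\to0$.

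\emph{Upper bound on $g$.}
We adapt the one-dimensional argument of Ref.~\cite{ps}.
Call the ladders $a$ and $b$, with legs $1$ and $2$, and put
\begin{align*}
Q_k&=\ell^{-1/2}\sum_xe^{ikx}(\sigma^z_{a,x,1}+\sigma^z_{a,x,2}),\\
B_k&=\ell^{-1/2}\sum_xe^{ikx}(\sg_{a,x,1}\times\sg_{b,x,1})^z.
\end{align*}
Rotation invariance gives $|\langle[Q_k^\dagger,B_k]\rangle|=4|g|/3$.
Parseval's identity bounds the sum of $b_k=\langle\{B_k^\dagger,B_k\}\rangle$ over $k$ by $K\ell$.
The rungs commute with $Q_k$, so for the Hamiltonian $H$ of the pair
\begin{equation*}
c_k=\langle[Q_k^\dagger,[H,Q_k]]\rangle\le K(k^2+\epsilon).
\end{equation*}
For $T>0$, Bogoliubov's inequality gives $g^2\le Kb_k(k^2+\epsilon)/T$.

For $T=0$ we also need the susceptibility $\chi_k$, the Duhamel function of $Q_k$ divided by $T$.
The pair is mirror symmetric in every plane cutting its four legs, and these planes cut only anti-ferromagnetic links.
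Gaussian domination \cite{dls}, with sources on the leg links, therefore gives $\chi_k\le K/(1+\cos k)$ at all temperatures.
The spectral representation and $x\coth(x/2T)\le|x|+2T$ give
\begin{equation*}
\langle\{Q_k^\dagger,Q_k\}\rangle\le\sqrt{\chi_kc_k}+2T\chi_k .
\end{equation*}
Let $T\to0$ and use $|\langle[Q_k^\dagger,B_k]\rangle|^2\le b_k\langle\{Q_k^\dagger,Q_k\}\rangle$.
This yields $g^2\le Kb_k\sqrt{k^2+\epsilon}$ for $|k|\le\pi/2$.

In both cases, sum the resulting lower bound on $b_k$ over $|k|\le\pi/2$.
The integrals of $(k^2+\epsilon)^{-1}$ and $(k^2+\epsilon)^{-1/2}$ diverge as $\epsilon\to0$.
Hence $\limsup_{\ell\to\infty}|g(\epsilon)|\to0$.

For small fixed $\epsilon$, Eq.~(\ref{gap}) now shows that $P_{\rm honeycomb}(T)<P_{\rm ladder}(T)$ in the thermodynamic limit, for each $T\ge0$.
Evaluating Eq.~(\ref{dual}) at the minimizing temperature of the ladder gives $q_{\rm honeycomb}(s)<q_{\rm ladder}(s)$.
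This completes Theorem 1, since $L_1$, $Y_1$ and $Y_2$ are the ladder, the honeycomb lattice and the coupled honeycomb planes.

\subsection{Theorem 2: Sharpness and the Corollary}

\emph{Hypercubic lattices.}
Let $d\ge2$, and take a torus of even side at least six.
Average $\rho$ over permutations of the axes, which preserves $q$ and does not lower $S$.
Let $q_2$ be the mean of $\langle\sg_a\cdot\sg_{a'}\rangle$ over pairs in $A$ separated by $\pm e_\alpha\pm e_\beta$ with $\alpha\ne\beta$.
Each star contains $Z(Z-2)$ such ordered pairs and $Z$ collinear ones.
Since $n^2=1+|\sum_{a\in\partial b}\sg_a|^2$ and $\sg_a\cdot\sg_{a'}\le1$,
\begin{equation*}
\E u^2\le\max(q_2,0)+4/Z .
\end{equation*}

The pairs with $\alpha\le d/2<\beta$ form a graph on $A$ that is bipartite under the parity of $\sum_{\alpha\le d/2}x_\alpha$.
Its coordination is $Z_2=4\lfloor d/2\rfloor\lceil d/2\rceil\ge3Z^2/16$, and by symmetry its mean correlation is $q_2$.
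The upper bound for $|q|$, applied to the reduced state on $A$, gives
\begin{equation*}
q_2\le F(\delta_A)+13/\sqrt{Z_2}\le F(\delta_A)+31/Z .
\end{equation*}
Equation~(\ref{star}) now yields
\begin{equation}
Z\,[q_{\ZZ^d}(s)-m^2]\le20.
\label{cubic}
\end{equation}
For the dimer and the chain the same bound follows from $q\le3$.
By Eq.~(\ref{orderd}), it holds for $L_d$ and $Y_d$ with $30$ in place of $20$.
Combining this with Eq.~(\ref{law}) gives $\min(30,13y)\le43y/(1+y)$.

\emph{Clusters.}
On $\mathcal K_Z$, mix the product states with polarization $\pm m'\mathbf n$ on the two sublattices, uniformly over unit vectors $\mathbf n$.
The mixture has $q=m'^2$.
By Holevo's bound, its entropy exceeds $2Z[\ln2-\varphi(m')]$ by at least the information that any measurement provides about $\mathbf n$.

The variable $m'n_z$ is uniform on $[-m',m']$.
The average of $\sigma^z$ over $A$ estimates it with mean square error at most $1/Z$.
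A Gaussian has the largest entropy at given variance, so the information is at least
\begin{equation*}
\ln(2m')-\tfrac12\ln(2\pi e/Z)\ge\ln(m'\sqrt Z)-1.
\end{equation*}
For fixed $0<s<\ln2$ and large $Z$, choose $m'\ge m$ with $\varphi(m')=\delta+(\ln y-1)/2Z$.
The entropy per site is then at least $s$, so
\begin{equation*}
q_{\mathcal K_Z}(s)\ge F\Big(\delta+\frac{\ln y-1}{2Z}\Big).
\end{equation*}
Since $F'(\delta)=2m/{\rm artanh}\,m$, this completes Theorem 2.
Comparison with Eq.~(\ref{cubic}) proves the second half of the Corollary, for any $a<m/(40\,{\rm artanh}\,m)$.

For the first half put $r=Z'/Z$.
By Eq.~(\ref{law}) it suffices that
\begin{equation*}
\frac{13}{r}\ln(1+y\sqrt r)<\frac y{1+y},\qquad0<y\le\sqrt Z.
\end{equation*}
For $y\le1$ the left side is at most $13y/\sqrt r<y/2$.
For $y\ge1$, twice the left side is at most $[13\ln Z+26\ln(1+\sqrt r)]/r\le13/15+0.124<1$.

\subsection{Theorem 3: Hubbard model}

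We use the standard strong-coupling rotation \cite{mgy}, keeping track of the entropy.
Constants here depend only on $\Delta$.
Let $\nu_i=(n_i-1)^2$ mark empty and doubly occupied sites, where the spin operator $\sg_i$ vanishes.
Put $\hat V=\sum_iV_i(n_i-1)$.
Split the tunneling into parts $\T_0$ and $\T_\pm$ that change $\sum_i\nu_i$ by $0$ and $\pm2$.
With $\Gamma=(\T_+-\T_-)/U$, Taylor's formula gives
\begin{align*}
e^\Gamma He^{-\Gamma}&=\frac U2\sum_i\nu_i+\hat V+\T_0+\mathcal Y+\mathcal R,\\
\mathcal Y&=[\Gamma,\T_0+\hat V]+[\T_+,\T_-]/U .
\end{align*}
The remainder is an integral of unitary conjugates of double commutators of local terms, so $\|\mathcal R\|\le KNt^3/U^2$.

The operator $\mathcal Y$ is a sum of at most $KN$ terms on two or three sites, each of norm at most $Kt^2/U$.
Let $\Pi$ project on single occupancy of the sites of one term.
Between two factors $\Pi$ the term vanishes, unless it creates and removes a pair of defects on the same link.
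In that case it equals $(t_{ij}^2/U)(\sg_i\cdot\sg_j-1)$.
Any operator $O$ with $\Pi O\Pi=0$ obeys $|\langle O\rangle|\le2\|O\|\langle1-\Pi\rangle^{1/2}$.
Thus, in a state with mean defect density $\nu$, replacing $\mathcal Y$ by these exchange terms changes the energy by at most $KN(t^2/U)\sqrt\nu$.
We also have $|\langle\hat V\rangle|\le NU\nu/4$ and $|\langle\T_0\rangle|\le KNt\nu$.

Let $\rho$ be the equilibrium state, and let $\nu$ refer to $\rho'=e^\Gamma\rho e^{-\Gamma}$.
Let $\rho_0$ be the optimal spin state in Eq.~(\ref{var}), with every site singly occupied.
The state $e^{-\Gamma}\rho_0e^\Gamma$ has entropy at least $Ns$, so its energy is not below that of $\rho$.
For $U/t\ge K$ this gives
\begin{equation*}
\frac{U^2}{8t^2}\nu+\frac Z2[q_G(s)-q(\rho')]\le K\Big(\kappa^2+\sqrt\nu+\frac tU\Big).
\end{equation*}
Since $|q|\le3$, it follows first that $\nu\le Kt^2/U^2$, and then that
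\begin{equation*}
q(\rho')\ge q_G(s)-K(\kappa^2+t/U).
\end{equation*}

For the opposite bound, write the four states of a site as a product of two qubits.
The second qubit records $\nu_i$, and the first is the spin when $\nu_i=0$.
Trace out all second qubits.
This changes $q$ by at most $6\nu$.
By subadditivity and concavity, it lowers the entropy per site by at most
\begin{equation*}
\eta=-\nu\ln\nu-(1-\nu)\ln(1-\nu)\le K\frac{t^2}{U^2}\ln\frac Ut .
\end{equation*}
Hence $q(\rho')\le q_G(s-\eta)+6\nu$, where Eq.~(\ref{var}) defines $q_G$ also for negative arguments.
Concavity of $q_G$ and Eq.~(\ref{law}) give
\begin{equation*}
q_G(s-\eta)-q_G(s)\le q_G(\ln2-\eta)\le K\sqrt\eta .
\end{equation*}
Finally, $\|[\Gamma,\sg_i\cdot\sg_j]\|\le Kt/U$ implies $|q(\rho)-q(\rho')|\le Kt/U$.
With $q(\rho)=6C$, this proves Eq.~(\ref{hub}).

\end{document}
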